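\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\Hn}{\textup{(H$_n$)}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[A short proof of a criterion for abundance]{A short proof of Lazi\'c's multiplier ideal\\ criterion for abundance}
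\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming good minimal models in lower dimensions, Lazi\'c proved that a nef klt adjoint divisor $K_X+\Delta$ is semiample if $\kappa(X,K_X+\Delta)\geq0$ or $\chi(X,\OO_X)\neq0$, provided that the multiplier ideals of its minimal metrics are stable under small ample perturbations. We give a short proof of this theorem. H\"older's inequality turns the stability assumption into the vanishing of Lelong numbers. A single weak limit of harmonic forms then yields both the Lefschetz theorem and the injectivity theorem that are needed, and from these we derive nonvanishing and semiampleness directly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(X,\Delta)$ be a complex projective klt pair of dimension $n$. According to the Abundance conjecture, $K_X+\Delta$ is semiample as soon as it is nef. For $n\leq3$ this is a theorem, completed in \cite{KMM94}. In higher dimensions one argues by induction, and so grants the following.
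\begin{enumerate}
\item[\Hn] Every projective klt pair of dimension at most $n-1$ with pseudoeffective adjoint divisor has a good minimal model.
\end{enumerate}

Under \Hn, singular metrics have been brought to bear on both halves of the conjecture. Gongyo and Matsumura \cite{GM17} proved that $K_X+\Delta$ is semiample if $\kappa(X,K_X+\Delta)\geq0$ and its pullback to a resolution has a semipositive metric with zero Lelong numbers. Lazi\'c and Peternell \cite{LP18,LP20} obtained nonvanishing from such metrics, and from more singular ones, when $\chi(X,\OO_X)\neq0$. Building on these papers, Lazi\'c \cite{Laz24b} found a criterion for abundance in terms of multiplier ideals. Our aim is to give a short proof of it.

\smallskip

\paragraph{\textbf{Notation.}}
For a pseudoeffective $\R$-divisor $G$ on a projective manifold, $\I(G)_{\min}$ is the multiplier ideal of a current with minimal singularities in the class of $G$. We call a semipositive singular metric with local weights $\varphi$ \emph{tame} if $e^{-k\varphi}$ is locally integrable for every $k>0$. By Skoda's lemma this is the same as asking that all its Lelong numbers vanish.

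\medskip

\noindent{\sc The main result}

\medskip

Throughout the paper, $(X,\Delta)$ is a projective klt pair of dimension $n$ such that $\Delta$ is a $\Q$-divisor and $L:=K_X+\Delta$ is nef. We fix a log resolution $\pi\colon Y\to X$ of $(X,\Delta)$, set $P:=\pi^*L$, and write the discrepancy formula as
\begin{equation}\label{eq:discrepancy}
K_Y+\Delta_Y\sim_\Q P+E.
\end{equation}
Here $\Delta_Y$ and $E$ are effective $\Q$-divisors with no common component, $E$ is $\pi$-exceptional, and $(Y,\Delta_Y)$ is log smooth and klt. The following is the first main theorem of \cite{Laz24b}.

\begin{thmA}[Lazi\'c]\label{thm:A}
Assume \Hn. Suppose that there are an ample $\R$-divisor $A$ and an effective divisor $D$ on $Y$, and positive integers $m_\ell\to\infty$, such that for all $\ell\geq1$
\begin{equation}\label{eq:hyp}
\textstyle\I\big(\ell(K_Y+\Delta_Y+\frac1{m_\ell}A)\big)_{\min}\subseteq\I\big(\ell(K_Y+\Delta_Y)\big)_{\min}\otimes\OO_Y(D).
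\end{equation}
If $\kappa(X,L)\geq0$ or $\chi(X,\OO_X)\neq0$, then $L$ is semiample.
\end{thmA}

We divide the proof into two statements. The first needs no inductive assumption.

\begin{prop}\label{prop:tame}
If \eqref{eq:hyp} holds, then every current with minimal singularities in the class of $K_Y+\Delta_Y$ is the sum of $[E]$ and the curvature current of a tame metric on $P$.
\end{prop}

\begin{thmA}\label{thm:B}
Assume \Hn, and suppose that $P$ has a tame metric.
\begin{enumerate}[\normalfont (a)]
\item If $\kappa(X,L)\geq0$, then $L$ is semiample.
\item If $\chi(X,\OO_X)\neq0$, then $\kappa(X,L)\geq0$.
\end{enumerate}
\end{thmA}

Part (a) is \cite[Theorem 1.5]{GM17}, and part (b) follows from \cite{LP18,LP20,LM21}. Thus Proposition \ref{prop:tame} already reduces Theorem \ref{thm:A} to results which predate it. Since the earlier proofs of Theorem \ref{thm:B} carry much of the weight of Theorem \ref{thm:A}, we do not quote it, but give a shorter proof of it as well.

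\medskip

\noindent{\sc The proof and its relation to earlier work}

\medskip

There are three simplifications.

The first concerns the use of \eqref{eq:hyp}. In \cite[Sections 7--11]{Laz24b} the minimal currents of the perturbed divisors are resolved on a common model by a Minimal Model Program, and their singularities are passed to the limit through three notions of approximation. We only need one element of the left-hand side of \eqref{eq:hyp}. As $P+\frac1{m_\ell}A$ is ample, that ideal contains the equation of $\ell E$. So the equation of $D$ makes arbitrarily high powers of the minimal metric on $P$ integrable, and H\"older's inequality removes $D$.

The second concerns the analysis behind Theorem \ref{thm:B}. The earlier proofs use the hard Lefschetz theorem of \cite{DPS01} and the injectivity theorem of \cite{Mat18,GM17}, both for arbitrary singular metrics. The latter requires equisingular approximation, complete K\"ahler metrics, and uniformly bounded solutions to a family of $\dbar$-equations. For tame metrics we prove both theorems at once, on the compact manifold itself. The ingredients are Enoki's argument \cite{Eno93} and the weak limit of harmonic forms from \cite{DPS01}. The shortcut is that the limit is a smooth form, so that one $\dbar$-equation with a smooth solution replaces the whole family.

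The third concerns birational geometry. For (a) we extend sections from a non-klt locus, as in \cite{DHP13,GM17}. We place this locus inside the stable base locus, in the manner of the Basepoint free theorem, and obtain semiampleness in one step. For (b) we keep the determinant construction and the three cases of \cite[Lemma 4.1 and Theorem 3.1]{LP18}. The Minimal Model Program run there is replaced by an appeal to \cite{GL13}; compare \cite[Proposition 3.2]{LP18} and \cite[Theorem 1.1]{Laz24a}. By using the orbifold form of the theorem of Campana and P\u{a}un, we avoid a separate treatment of uniruled varieties.

There is now another route to Theorem \ref{thm:A}. According to the preprint \cite{OAI26a}, the minimal metric on $P$ is tame even without \eqref{eq:hyp}; that preprint also contains an injectivity theorem for metrics with zero Lelong numbers. Cao and P\u{a}un \cite[Sections 3 and 4]{CaP26} reprove and generalise the tameness statement, using extremal sections for an $L^{2/m}$ length and an estimate of Ohsawa--Takegoshi type. This gives more than Proposition \ref{prop:tame}, at the cost of a harder argument, and one still needs Theorem \ref{thm:B} to conclude. A proof of the entire Abundance conjecture has been announced in \cite{OAI26b}. We use nothing from these papers or from \cite{Laz24b}.

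\smallskip

\paragraph{\textbf{On the organisation of the paper.}}
Part \ref{part:prelim} states the results that we quote. Apart from classical facts, these are Demailly's regularisation theorem and three theorems of birational geometry whose statements involve no metrics. Part \ref{part:proof} contains the proof. We do not discuss the second main theorem of \cite{Laz24b}, on supercanonical currents, which plays no role in Theorem \ref{thm:A}.

\part{Preliminaries}\label{part:prelim}

\section{Preliminaries: pluripotential theory}

\subsection{Singular metrics}
A singular metric on a $\Q$-divisor on a projective manifold is written locally as $e^{-\varphi}$, and we denote it by its weights $\varphi$. It is \emph{semipositive} if the weights are plurisubharmonic (psh). Its curvature current is $\frac{i}{2\pi}\partial\dbar\varphi$, and every closed positive current in the class of the divisor arises in this way. The multiplier ideal $\I(\varphi)$ consists of the germs $f$ for which $|f|^2e^{-\varphi}$ is locally integrable. An effective $\Q$-divisor $G=\sum a_iG_i$, with local equations $g_i$ for $G_i$, carries the metric $\varphi_G=\sum a_i\log|g_i|^2$ with curvature current $[G]$.

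A closed positive current has \emph{minimal singularities} if its local potentials dominate, up to bounded terms, those of every closed positive current in its class. Such currents exist in every pseudoeffective class \cite{DPS01}. They have the largest multiplier ideal in the class, and their positive multiples again have minimal singularities.

We use the theorem of Grauert and Remmert \cite[Satz 4]{GR56}: on a normal complex space, a psh function defined off an analytic subset of codimension at least $2$ extends to a psh function on the whole space.

\subsection{Tame metrics}

\begin{lem}\label{lem:holder}
Let $\varphi$ be psh and let $g\not\equiv0$ be holomorphic on a domain in $\mathbb C^n$. If $|g|^2e^{-\ell\varphi}$ is locally integrable for arbitrarily large $\ell$, then $e^{-k\varphi}$ is locally integrable for every $k>0$.
\end{lem}

\begin{proof}
On a compact subset $K$ and for $\ell>k$, H\"older's inequality gives
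$$\int_Ke^{-k\varphi}\leq\Big(\int_K|g|^2e^{-\ell\varphi}\Big)^{k/\ell}\Big(\int_K|g|^{-2k/(\ell-k)}\Big)^{1-k/\ell}.$$
The last integral is finite for $\ell\gg0$.
\end{proof}

\begin{cor}\label{cor:pullback}
The pullback of a tame metric by a generically finite surjective morphism $f$ of projective manifolds is tame.
\end{cor}

\begin{proof}
Let $g$ be the Jacobian of $f$ in local coordinates. By change of variables, $|g|^2e^{-\ell\varphi\circ f}$ is locally integrable for all $\ell$. Apply Lemma \ref{lem:holder}.
\end{proof}

A tame metric has zero Lelong numbers, since $|z|^{-2n}$ is not integrable near $0\in\mathbb C^n$. Hence the following is a special case of Demailly's regularisation theorem \cite[Main Theorem 1.1]{Dem92}; see also \cite[Theorem 2]{BK07}.

\begin{thm}\label{thm:regularisation}
Let $\varphi$ be a tame metric on a line bundle over a compact K\"ahler manifold with K\"ahler form $\omega$. Then there are smooth metrics $\varphi_j$ decreasing pointwise to $\varphi$, and positive numbers $\varepsilon_j\to0$, such that $i\partial\dbar\varphi_j\geq-\varepsilon_j\omega$.
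\end{thm}

\subsection{The Bochner identity}
Let $F$ be a line bundle with a smooth metric $\varphi$ on a compact K\"ahler manifold of dimension $n$ with K\"ahler form $\omega$. For a smooth $\dbar$-closed $F$-valued $(n,q)$-form $u$, the Bochner--Kodaira--Nakano identity \cite[Chapter VII]{Dem12} reads
\begin{equation}\label{eq:bochner}
\|\dbar^*u\|^2=\|D'^*u\|^2+\int\big\langle[i\partial\dbar\varphi,\Lambda_\omega]u,u\big\rangle\,dV_\omega.
\end{equation}
If $i\partial\dbar\varphi\geq-\varepsilon\omega$, then the integrand is at least $-q\varepsilon|u|^2$. Moreover $D'^*=-{*}\,\dbar\,{*}$, where $*$ is the complex linear Hodge star. In particular, $D'^*$ does not depend on $\varphi$, and it commutes with multiplication by holomorphic sections of line bundles.

\section{Preliminaries: birational geometry}

We follow the terminology of \cite{KM98}. We write $\nu$ for Nakayama's numerical dimension \cite[Chapter V]{Nak04}. It is unchanged by birational pullback followed by adding an effective exceptional divisor, and it does not decrease when an effective divisor is added. A nef divisor with $\nu=0$ is numerically trivial, and $\nu=\kappa$ for the adjoint divisor of a pair with a good minimal model. Every projective log canonical pair has a crepant $\Q$-factorial dlt model \cite[Theorem 3.1]{KK10}.

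We quote three theorems. After each one we explain how our formulation is read off from the reference.

\begin{thm}[Fujino--Gongyo]\label{thm:FG}
Assume \Hn. Let $(X',\Theta')$ be a projective $\Q$-factorial dlt pair of dimension $n$ with rational boundary. If $K_{X'}+\Theta'$ is nef, then its restriction to $\lfloor\Theta'\rfloor$ is semiample.
\end{thm}

By \cite[Theorem 3.4]{FG17}, \Hn{} implies abundance for log canonical pairs of dimension $n-1$. The restriction above is the adjoint divisor of a semi-log canonical pair of that dimension. Such a divisor is semiample if its pullback to the normalisation is \cite[Theorem 1.4]{FG14}.

\begin{thm}[Ambro, Gongyo--Lehmann]\label{thm:GL}
Assume \Hn. If through a very general point of $X$ there passes a curve $C$ with $L\cdot C=0$, then $\kappa(X,L)\geq0$.
\end{thm}

Here the nef reduction of $L$ is an almost holomorphic fibration $X\dashrightarrow T$ with $\dim T<n$, and $L$ is numerically trivial on its general fibres \cite{BCE02}. Choose $Y$ so that $Y\to T$ is a morphism. Then $K_Y+\Delta_Y$ has numerical dimension $0$ on a general fibre. In this situation \cite[Lemma 4.4]{GL13}, which extends \cite{Amb04}, provides a klt pair $(T',\Delta')$ with $T'$ birational to $T$ and with the following property: on a higher model of $Y$, the pullbacks of $K_Y+\Delta_Y$ and $K_{T'}+\Delta'$ have $\Q$-linearly equivalent positive parts in the Nakayama--Zariski decomposition. So $K_{T'}+\Delta'$ is pseudoeffective and has the same Iitaka dimension as $L$, and \Hn{} applies to it.

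\begin{thm}[Campana--P\u{a}un]\label{thm:CP}
Let $(Y,B)$ be a projective log smooth klt pair of dimension $n$ with rational boundary, such that $K_Y+B$ is pseudoeffective. If a line bundle $M$ is a subsheaf of $(\Omega^1_Y)^{\otimes k}$ with $k\geq1$, then $kn^{k-1}(K_Y+B)-M$ is pseudoeffective.
\end{thm}

On a finite cover $f$ adapted to $B$, the orbifold cotangent bundle $\mathcal E$ contains $f^*\Omega_Y^1$ and has first Chern class $f^*(K_Y+B)$. By \cite[Theorem 1.3]{CP19}, every quotient $\mathcal Q$ of $\mathcal E^{\otimes k}$ satisfies $c_1(\mathcal Q)\cdot f^*\alpha\geq0$ for all movable curve classes $\alpha$ on $Y$. Apply this to the quotient by the saturation of $f^*M$, and use the duality between movable curves and pseudoeffective divisors \cite{BDPP13}.

\part{Tame metrics and abundance}\label{part:proof}

\section{From multiplier ideals to tame metrics}

\begin{proof}[Proof of Proposition \ref{prop:tame}]
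By \eqref{eq:discrepancy}, the given current is the curvature current of a metric $\psi$ on $P+E$. Then $\varphi:=\psi-\varphi_E$ is a metric on $P$.

\medskip

\emph{Step 1.}
We first recall why $\varphi$ is semipositive. Let $U\subseteq X$ be an open set on which a multiple of $L$ is trivial, and use the induced trivialisation on $\pi^{-1}(U)$. As $E$ is exceptional, $\varphi$ is psh on $\pi^{-1}(U)\setminus\Exc(\pi)$. This set is isomorphic to the complement in $U$ of a subset of codimension at least $2$. By the theorem of Grauert and Remmert, $\varphi$ agrees there with the pullback of a psh function on $U$.

\medskip

\emph{Step 2.}
Let $\ell$ be a positive integer such that $\ell E$ is integral. Let $f$ and $g$ be local equations of $\ell E$ and $D$, so that $|f|^2=e^{\ell\varphi_E}$. Since $P+\frac1{m_\ell}A$ is ample, the class of $\ell(K_Y+\Delta_Y+\frac1{m_\ell}A)$ contains the sum of $[\ell E]$ and a K\"ahler form. The multiplier ideal of this current contains $f$, hence so does the left-hand side of \eqref{eq:hyp}. Therefore $gf\in\I(\ell\psi)$, which says that
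$$|gf|^2e^{-\ell\psi}=|g|^2e^{-\ell\varphi}$$
is locally integrable. As $g$ does not depend on $\ell$, the metric $\varphi$ is tame by Lemma \ref{lem:holder}.
\end{proof}

\section{Harmonic forms for tame metrics}

The next theorem is a special case of \cite[Theorem 0.1]{DPS01} and \cite[Theorem 1.3]{Mat18}. We prove it directly. In this section $V$ is a projective manifold of dimension $n$.

\begin{thm}\label{thm:harmonic}
Let $F$ be a line bundle on $V$ with a tame metric, and let $0\leq q\leq n$.
\begin{enumerate}[\normalfont (a)]
\item If $H^q(V,K_V+F)\neq0$, then $H^0(V,\Omega_V^{n-q}\otimes F)\neq0$.
\item If $G$ is an effective integral divisor with $G\sim_\Q aF$ for a rational number $a>0$, then the natural map
$$H^q(V,K_V+F)\to H^q(V,K_V+F+G)$$
is injective.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\varphi$ be the tame metric. In case (b), let $s$ be the section of $\OO_V(G)$ defining $G$, and replace $\varphi$ by $\max\{\varphi,\frac1a\log|s|^2\}$. This metric is still tame, and now $|s|^2e^{-a\varphi}\leq1$.

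Fix a K\"ahler form $\omega$, and take $\varphi_j$ and $\varepsilon_j$ as in Theorem \ref{thm:regularisation}. A subscript $j$ refers to the metrics $\varphi_j$, $a\varphi_j$ and $(1+a)\varphi_j$ on $F$, $G$ and $F+G$. The norms increase with $j$, and $|s|_j\leq1$. By tameness, the $L^2$-norms of any fixed smooth form with values in $F$ or $F+G$ are bounded independently of $j$.

\medskip

\emph{Step 1.}
Let $u$ be a smooth $\dbar$-closed $F$-valued $(n,q)$-form, and let $u_j$ be the $\varphi_j$-harmonic form in its Dolbeault class. Harmonic forms minimise the norm in their class, so $\|u_j\|_j^2\leq\|u\|_j^2\leq C$ for a constant $C$. The function
$$c_j:=\big\langle[i\partial\dbar\varphi_j,\Lambda_\omega]u_j,u_j\big\rangle_j+q\varepsilon_j|u_j|_j^2$$
is non-negative, and \eqref{eq:bochner} gives
\begin{equation}\label{eq:small}
\int_V\big(|D'^*u_j|_j^2+c_j\big)\,dV_\omega=q\varepsilon_j\|u_j\|_j^2\leq q\varepsilon_jC.
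\end{equation}

Since $\|\cdot\|_1\leq\|\cdot\|_j$, after passing to a subsequence we may assume that $u_j$ converges weakly to a form $v$ in the $L^2$-space of the fixed metric $\varphi_1$. By \eqref{eq:small} we have $D'^*v=0$ in the sense of distributions. In other words, $*v$ is a holomorphic section of $\Omega_V^{n-q}\otimes F$, and in particular $v$ is smooth. Each $u_j-u$ is $\dbar$-closed and orthogonal to the $\varphi_1$-harmonic forms, and both properties pass to the weak limit. Hence $v$ lies in the class of $u$. If this class is nonzero, then $*v\neq0$. This proves (a).

\medskip

\emph{Step 2.}
Suppose that the class of $u$ is in the kernel of the map in (b). As $v$ is a smooth representative of this class, we have $sv=\dbar\gamma$ for a smooth form $\gamma$. We show that $v=0$.

The form $su_j$ is $\dbar$-closed and $D'^*(su_j)=sD'^*u_j$. Apply \eqref{eq:bochner} to it, with the metric $(1+a)\varphi_j$. From $|s|_j\leq1$, $c_j\geq0$ and \eqref{eq:small} we obtain
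$$\|\dbar_j^*(su_j)\|_j^2\leq\int_V|s|_j^2\big(|D'^*u_j|_j^2+(1+a)c_j\big)\,dV_\omega\leq(1+a)q\varepsilon_jC.$$
The norms $\|\gamma\|_j$ are bounded, so
\begin{equation}\label{eq:pairing}
\lla su_j,sv\rra_j=\lla\dbar_j^*(su_j),\gamma\rra_j\longrightarrow0.
\end{equation}
On the other hand,
$$\lla su_j,sv\rra_j=\int_V\langle u_j,v\rangle_1\,w_j\,dV_\omega,\quad\text{where }w_j:=|s|_j^2\,e^{\varphi_1-\varphi_j}.$$
The functions $w_j$ increase to a function $w$ which is positive almost everywhere. They are dominated by $e^{\varphi_1-\varphi}$, which is in $L^2$ by tameness, so $w_j\to w$ in $L^2$. As $u_j\to v$ weakly and $v$ is bounded, \eqref{eq:pairing} yields $\int_V|v|_1^2\,w\,dV_\omega=0$. Hence $v=0$.
\end{proof}

A fractional boundary is added by the usual covering trick.

\begin{cor}\label{cor:injectivity}
Let $Q$ be a $\Q$-divisor on $V$ with a tame metric, and let $B$ be a $\Q$-divisor with simple normal crossings support and $\lfloor B\rfloor=0$. Let $M$ and $G\geq0$ be integral divisors such that
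$$M\sim_\Q K_V+B+aQ\quad\text{and}\quad G\sim_\Q bQ$$
for positive rational numbers $a$ and $b$. Then $H^q(V,M)\to H^q(V,M+G)$ is injective for all $q$.
\end{cor}

\begin{proof}
Choose a positive integer $k$ such that $kB$ is integral. By Kawamata's covering lemma \cite[Proposition 4.1.12]{Lzf04}, there is a finite cover $f\colon V'\to V$ with $V'$ smooth, such that each component of $B$ pulls back to $k$ times a reduced divisor. Then $f^*B$ is integral with coefficients at most $k-1$, so the ramification divisor $R$ satisfies $R\geq f^*B$. The integral divisor
$$F:=f^*(M-K_V)-f^*B\sim_\Q af^*Q$$
has a tame metric by Corollary \ref{cor:pullback}, and $K_{V'}+F\sim f^*M+R-f^*B$. The trace map $f_*\OO_{V'}(R)\to\OO_V$, divided by $\deg f$, splits the inclusion
$$\OO_V(M)\subseteq f_*\OO_{V'}(f^*M+R-f^*B).$$
Thus the first of the maps
$$H^q(V,M)\to H^q(V',K_{V'}+F)\to H^q(V',K_{V'}+F+f^*G)$$
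is injective. So is the second, by Theorem \ref{thm:harmonic}(b). Their composite factors through $H^q(V,M)\to H^q(V,M+G)$, which is therefore injective.
\end{proof}

\section{Semiampleness}

\begin{proof}[Proof of Theorem \ref{thm:B}\textup{(a)}]
Suppose that the stable base locus $Z$ of $L$ is not empty. We will find a section of a multiple of $L$ which is nonzero at a point of $Z$.

\medskip

\emph{Step 1.}
Choose a positive integer $r$ such that $rL$ is Cartier and $|rL|$ is nonempty with base locus $Z$. Let $H$ be the sum of $k$ general members of $|rL|$, and let $c\in\Q_{>0}$ be the log canonical threshold of $H$ with respect to $(X,\Delta)$. A fixed divisor over $X$ with centre in $Z$ appears in the pullback of $H$ with multiplicity at least $k$, so we may choose $k$ so large that $c<1$. Set $\Theta:=\Delta+cH$ and $\lambda:=1+ckr$. Then
$$K_X+\Theta\sim_\Q\lambda L,$$
and $(X,\Theta)$ is log canonical but not klt. It is klt outside $Z$ by Bertini's theorem.

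\medskip

\emph{Step 2.}
Let $(X',\Theta')$ be a crepant $\Q$-factorial dlt model of $(X,\Theta)$, and let $\rho\colon V\to X$ be a log resolution of $(X,\Theta)$ which dominates both $X'$ and $Y$. By Corollary \ref{cor:pullback}, $Q:=\rho^*L$ has a tame metric. Write
$$K_V+\Gamma=\rho^*(K_X+\Theta)\quad\text{and}\quad\lfloor\Gamma\rfloor=S-N,$$
where $S$ and $N$ are effective with no common component. Then $N$ is $\rho$-exceptional, $S$ is reduced and nonzero, and $\rho(S)\subseteq Z$. In particular, $S\leq\rho^*H$. The morphism $V\to X'$ sends $S$ into the non-klt locus $\lfloor\Theta'\rfloor$ of $(X',\Theta')$. Hence $Q|_S$ is semiample by Theorem \ref{thm:FG}.

\medskip

\emph{Step 3.}
Choose a multiple $m>\lambda$ of $r$ such that $mQ|_S$ is globally generated, and set
$$M:=mQ+N-S\sim_\Q K_V+\{\Gamma\}+(m-\lambda)Q.$$
By Corollary \ref{cor:injectivity}, the map $H^1(V,M)\to H^1(V,M+\rho^*H)$ is injective. It factors through $H^1(V,M)\to H^1(V,M+S)$, so this map is injective too. Consequently, the restriction
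$$H^0(V,mQ+N)\to H^0\big(S,(mQ+N)|_S\big)$$
is surjective.

Pick $y\in S\setminus\Supp N$. The target contains a section which is nonzero at $y$, hence so does the source. As $N$ is exceptional, each section of $mQ+N$ is the pullback of a section of $mL$ times the equation of $N$. So some section of $mL$ is nonzero at $\rho(y)\in Z$, a contradiction.
\end{proof}

\section{Nonvanishing}

\begin{proof}[Proof of Theorem \ref{thm:B}\textup{(b)}]
Fix a positive integer $r$ such that $rL$ is Cartier. Below, $m$ ranges over the positive multiples of $r$.

\medskip

\emph{Step 1.}
By Riemann--Roch, $\chi(Y,K_Y+mP)$ is a polynomial in $m$. Since $X$ has rational singularities, its constant term is $(-1)^n\chi(X,\OO_X)\neq0$. So for some $q$ the group $H^q(Y,K_Y+mP)$ is nonzero for infinitely many $m$. Set $p:=n-q$. For each such $m$, Theorem \ref{thm:harmonic}(a) gives a nonzero map
$$\sigma_m\colon\OO_Y(-mP)\to\Omega_Y^p.$$
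If $p=0$ we are done, so assume that $p\geq1$.

Among the saturated subsheaves of $\Omega^p_Y$ which contain the images of infinitely many $\sigma_m$, choose one of least rank $d$, and call it $\mathcal F$. By minimality, any infinite collection of these images spans $\mathcal F$ at the generic point. Hence there are $d$ of them, with arbitrarily large indices, which form a basis there. Take their wedge products, and let $M$ be the line bundle $(\bigwedge^d\mathcal F)^{**}\subseteq(\Omega^1_Y)^{\otimes pd}$. We obtain integers $0<t_1<t_2<\dots$ and effective divisors
$$N_j\sim M+t_jP.$$

\medskip

\emph{Step 2.}
Fix a rational number $\varepsilon>0$ such that $(Y,\Delta_Y+\varepsilon N_1)$ is klt, and set
$$J:=K_Y+\Delta_Y+\varepsilon N_1\sim_\Q P+E+\varepsilon N_1.$$
For $j\geq2$ put $\delta_j:=1/(t_j-t_1)$, so that $P\sim_\Q\delta_j(N_j-N_1)$ and $\delta_j\to0$. For $j\gg0$ the divisor
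$$G_j:=\delta_jN_j+(\varepsilon-\delta_j)N_1\sim_\Q P+\varepsilon N_1$$
is effective. Since $J\sim_\Q E+G_j$, we have $\kappa(Y,J)\geq0$. We treat the possible values of $\kappa(Y,J)$ in turn.

\medskip

\emph{Step 3.}
Suppose that $\kappa(Y,J)=0$. Then $J$ is $\Q$-linearly equivalent to only one effective $\Q$-divisor, so all $G_j$ with $j\gg0$ are equal to a single divisor $G$. Letting $j\to\infty$ in $G\geq(\varepsilon-\delta_j)N_1$ gives $G\geq\varepsilon N_1$. Hence $P\sim_\Q G-\varepsilon N_1\geq0$, and $\kappa(X,L)\geq0$.

\medskip

\emph{Step 4.}
Suppose that $0<\kappa(Y,J)<n$. Let $\mu\colon Y'\to Y$ be a log resolution of $(Y,\Delta_Y+\varepsilon N_1)$ on which the Iitaka fibration of $J$ is a morphism. Write the discrepancy formula as $K_{Y'}+B'\sim_\Q\mu^*J+E'$, in the manner of \eqref{eq:discrepancy}. The divisors $K_{Y'}+B'$ and $J$ have the same Iitaka fibration. On a very general fibre $\Phi$, the pair $(\Phi,B'|_\Phi)$ is therefore klt, with $\kappa(\Phi,K_\Phi+B'|_\Phi)=0$ and $0<\dim\Phi<n$. By \Hn{} we have $\nu(\Phi,K_\Phi+B'|_\Phi)=0$.

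Now $K_\Phi+B'|_\Phi$ is $\Q$-linearly equivalent to the sum of the nef divisor $\mu^*P|_\Phi$ and an effective divisor. Hence $\mu^*P|_\Phi\equiv0$. The images in $X$ of curves in these fibres have degree zero on $L$, and one of them passes through a very general point. So $\kappa(X,L)\geq0$ by Theorem \ref{thm:GL}.

\medskip

\emph{Step 5.}
Suppose that $J$ is big. The divisor $K_Y+\Delta_Y\sim_\Q P+E$ is pseudoeffective, so by Theorem \ref{thm:CP} there is $c>0$ such that $c(P+E)-M$ is pseudoeffective. Then
$$(1+\varepsilon t_1+\varepsilon c)(P+E)\sim_\Q J+\varepsilon t_1E+\varepsilon\big(c(P+E)-M\big)$$
is big. As $E$ is exceptional, $L$ is big, and again $\kappa(X,L)\geq0$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:tame}, $P$ has a tame metric. If $\chi(X,\OO_X)\neq0$, then $\kappa(X,L)\geq0$ by Theorem \ref{thm:B}(b). So in both cases $\kappa(X,L)\geq0$, and $L$ is semiample by Theorem \ref{thm:B}(a).
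\end{proof}

\begin{rem}
The refined form \cite[Theorem 11.1]{Laz24b} of Theorem \ref{thm:A} also asserts that the minimal currents of $K_Y+\Delta_Y$ have generalised algebraic singularities. This means that on some resolution they are sums of an effective $\Q$-divisor and a current with zero Lelong numbers. Proposition \ref{prop:tame} shows that this happens on $Y$ itself, and that the divisor is $E$. Our proof needs \eqref{eq:hyp} only for infinitely many $\ell$ such that $\ell E$ is integral, and it does not use that $m_\ell\to\infty$.
\end{rem}

\end{document}
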